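# Lower Invariant Assignments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random assignment rule is lower invariant if an agent who reorders her favorite objects cannot change her chances of getting the objects below them. We ask when such a rule can be sd-efficient, treat equals equally, and be weakly sd-strategyproof. We answer the question for every market with as many seats as agents. A rule exists if and only if there are at most two objects, or there are three objects and each has an odd number of seats. The same condition decides whether efficiency and equal treatment are compatible with upward lexicographic strategyproofness. The negative part strengthens the impossibility theorems of Bogomolnaia and Moulin and of Mennle and Seuken. The positive part rests on a new rule.

JEL classification: C78, D47, D63.

## 1 Introduction

We consider a planner who uses a lottery to distribute seats among agents, and who knows only how each agent ranks the objects. Bogomolnaia and Moulin (2001) showed that, with four or more agents and one seat per object, no rule is **sd-efficient**, **sd-strategyproof**, and **treats equals equally**. Their theorem raises the question of which parts of strategyproofness the planner can keep.

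Strategyproofness protects both ends of a ranking. **Upper invariance** says that rearranging low-ranked objects does not affect an agent's chances of getting the objects above them. **Lower invariance** says the reverse. The first can be kept: the probabilistic serial (PS) rule is sd-efficient, treats equals equally, and is upper invariant and weakly sd-strategyproof. No agent who cares lexicographically about her best objects can manipulate it.

Does PS have a counterpart for agents whose first concern is to avoid their worst objects? Mennle and Seuken (2020) ruled one out among anonymous, neutral and non-bossy rules. Their theorem leaves open whether a counterpart exists under equal treatment of equals alone, and it does not cover the combination of lower invariance with weak sd-strategyproofness. We settle both questions, for arbitrary capacities.

We first show that with four or more objects the answer is always negative. We exhibit a profile at which every ex-post efficient rule with the other properties leaves a profitable exchange between two agents, and we compute the probabilities involved.

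With three objects, the answer depends on parity. If some object has an even number of seats, the axioms are again incompatible. If all three numbers are odd, we construct a rule that satisfies them, which we call the **parity rule**. A rule therefore exists for capacities $(3,1,1)$ and $(101,101,101)$, but not for $(2,1,1)$ or $(100,101,101)$.

Section 2 reviews earlier work, and Section 3 sets up the model. Section 4 defines the parity rule, and Section 5 states our results. Section 6 concludes. The longer proofs are in the Appendix.

## 2 Related Literature

The assignment problem goes back to Hylland and Zeckhauser (1979). Zhou (1990) proved that efficiency, symmetry and strategyproofness conflict when agents report cardinal utilities, and Bogomolnaia and Moulin (2001) proved the ordinal version. Kasajima (2013) and Chang and Chun (2017) showed that the conflict survives strong restrictions on preferences. These papers keep the full force of strategyproofness.

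The work of Mennle and Seuken is the closest to ours. Mennle and Seuken (2021) decompose sd-strategyproofness into upper invariance, lower invariance and swap monotonicity. Mennle and Seuken (2020) prove two impossibilities for sd-efficient rules with unit capacities. The first combines both invariance axioms with equal treatment of equals. The second combines lower invariance and swap monotonicity with anonymity, neutrality and non-bossiness. We remove neutrality and non-bossiness from the second theorem, weaken anonymity to equal treatment of equals, and replace swap monotonicity by weak sd-strategyproofness. We also determine the capacities for which each theorem holds. Like these authors and Bogomolnaia and Moulin, we change one report at a time and use equal treatment to carry probabilities from one profile to the next.

Cho (2016, 2018) studies the downward and upward lexicographic extensions of preferences to lotteries. PS is strategyproof for the former. To our knowledge, it was not known whether any sd-efficient rule that treats equals equally is strategyproof for the latter.

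Finally, Kojima and Manea (2010) and Che and Kojima (2010) show that the tension between efficiency and incentives fades as objects acquire many seats. Our results concern the exact axioms, for which the tension persists at every scale.

## 3 Primitives and definitions

A **market** consists of $m$ objects and $n$ agents. Object $o$ has $q_o\ge1$ seats, and $\sum_o q_o=n$. Preferences are strict, and we write $abc$ for the ranking with $a$ first, $b$ second and $c$ third. The capacities of objects $a,b,c$ are always denoted by $A,B,C$.

An **assignment** gives each agent a lottery over objects, so that the probabilities of each object $o$ add up to $q_o$. A **matching** is a deterministic assignment. A **rule** selects an assignment for each preference profile.

A lottery **sd-dominates** another, for a given ranking, if for every $k$ it puts at least as much probability on the $k$ best objects.

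**Definition 1.** An assignment is **sd-efficient** if no other assignment gives every agent a lottery that sd-dominates hers. It is **ex-post efficient** if it is a convex combination of Pareto-efficient matchings.

By the Birkhoff–von Neumann theorem, every assignment is a convex combination of matchings. Replacing an inefficient matching by a Pareto improvement yields a dominating assignment. Hence sd-efficiency implies ex-post efficiency.

A rule **treats equals equally** if agents with the same ranking always get the same lottery. It is **anonymous** if permuting the reports permutes the lotteries in the same way.

**Definition 2.** Let $z$ be an agent's lottery when she is truthful, and $z'$ her lottery after a misreport. A rule is

1. **sd-strategyproof** if $z$ always sd-dominates $z'$;
2. **weakly sd-strategyproof** if $z'$ never sd-dominates $z$ unless $z'=z$;
3. **upward lexicographically (ul-) strategyproof** if, whenever $z\ne z'$, we have $z_o<z'_o$ for her worst object $o$ on which they differ.

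**Definition 3.** Suppose that the misreport only swaps an object $o$ with the object $o'$ immediately below it. A rule is

1. **upper invariant** if $z$ and $z'$ always agree on the objects above $o$;
2. **lower invariant** if they always agree on the objects below $o'$;
3. **swap monotonic** if always $z'=z$ or $z'_{o'}>z_{o'}$.

An sd-strategyproof rule has all three properties (Mennle and Seuken, 2021). The next observation is a form of the local characterization in Cho (2016). We include a proof in the Appendix.

**Observation 1.** *A rule is ul-strategyproof if and only if it is lower invariant and swap monotonic. Every such rule is weakly sd-strategyproof.*

Our impossibility proofs use weak sd-strategyproofness only through the following fact.

**Observation 2.** *Let a lower invariant rule be weakly sd-strategyproof or upper invariant. Suppose that an agent gets $b$ with probability zero both when she reports $abc\ldots$ and when she reports $acb\ldots$, with the same ranking of the other objects. Then she gets the same lottery under both reports.*

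*Proof.* By lower invariance, the lotteries can differ only in how they divide a fixed probability between $a$ and $c$. Upper invariance excludes any difference. So does weak sd-strategyproofness, because the lottery with more $a$ dominates under both rankings. ∎

## 4 The parity rule

In this section there are three objects, all with odd capacity. Let $u_o$ be the number of agents who rank $o$ first. We call them **$o$-first** agents. The **load** of $o$ is $u_o/q_o$. An object is **overdemanded** if its load exceeds one, and **underdemanded** if its load is below one. It **leads** if its load is strictly the highest.

Suppose first that no object leads. If all loads equal one, everyone gets her first choice. Otherwise, two objects tie for the highest load, and the third object $c$ is underdemanded. Then $c$-first agents get $c$. Every other agent gets $c$ with probability $(C-u_c)/(n-u_c)$, and her first choice with the remaining probability.

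Now suppose that $a$ leads. Let $p$ and $r$ be the numbers of $abc$ and $acb$ agents, and let $x=B-u_b$ and $y=C-u_c$. Then

$$p+r=A+x+y. \tag{1}$$

We define two probabilities, $\psi_c$ and $\gamma_c$. Both are zero if $y\le0$. If $y\ge1$, put

$$M=A+B+y,\qquad \mu=y/M,\qquad L=p+u_b=M-r,\qquad \varepsilon=n^{-3},$$

and let

$$
\psi_c=\begin{cases}
\mu & \text{(i) if } r=0,\\
0 & \text{(ii) if } x\ge1 \text{ and } r>y,\\
0 \text{ for even } r,\ \ \mu \text{ for odd } r & \text{(iii) if } x=0,\ y=1 \text{ and } r\ge2,\\
\min\{\mu-\varepsilon,\ 1-B/L\} & \text{(iv) otherwise.}
\end{cases}
$$

If $p=0$, set $\gamma_c=0$. If $p\ge1$, consider the **switched profile**, in which one $abc$ agent reports $bac$. The switch lowers $p$ and $x$ by one, and leaves $r,y,L$ and $\mu$ unchanged. If $a$ still leads, let $\gamma_c$ be the value of $\psi_c$ at the switched profile. Otherwise, let $\gamma_c=\mu$.

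The **mirror image** of a definition or statement is obtained by exchanging the names $b$ and $c$. We define $\psi_b$ and $\gamma_b$ as the mirror images of $\psi_c$ and $\gamma_c$.

**Definition 4.** When $a$ leads, the **parity rule** proceeds as follows.

1. Each $b$-first agent gets $c$ with probability $\psi_c$, and $b$ otherwise. Each $c$-first agent gets $b$ with probability $\psi_b$, and $c$ otherwise.
2. Each $abc$ agent gets $c$ with probability $\gamma_c$. Each $acb$ agent gets $b$ with probability $\gamma_b$.
3. The $abc$ agents share equally what is left of $b$, and the $acb$ agents share equally what is left of $c$.
4. Object $a$ completes the lotteries of the $a$-first agents.

**Example 1.** Let $(A,B,C)=(3,1,1)$, and let all five agents rank $a$ first. The table lists the probabilities of $(a,b,c)$.

| $r$ | $abc$ agents | $acb$ agents |
|---|---|---|
| 0 | $(\frac35,\frac15,\frac15)$ | – |
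| 1 | $(\frac{11}{20}+\varepsilon,\frac14,\frac15-\varepsilon)$ | $(\frac45-4\varepsilon,0,\frac15+4\varepsilon)$ |
| 2 | $(\frac45,\frac15,0)$ | $(\frac3{10},\frac15,\frac12)$ |
| 3 | $(\frac3{10},\frac12,\frac15)$ | $(\frac45,0,\frac15)$ |
| 4 | $(\frac45-4\varepsilon,\frac15+4\varepsilon,0)$ | $(\frac{11}{20}+\varepsilon,\frac15-\varepsilon,\frac14)$ |
| 5 | – | $(\frac35,\frac15,\frac15)$ |

Efficiency forbids that both groups get their last choice with positive probability. In rows 1 to 4, the groups take turns. ∎

## 5 Results

We begin with a lemma on which both impossibility results rest. We then treat markets with at least four objects and markets with three objects, and combine the two cases.

### 5.1 Equal shares

Let $m\ge3$, and fix three objects $a,b,c$. If $m=3$, all agents are **active**. If $m\ge4$, fix a fourth object $d$ and a set of $N=A+B+C+1$ active agents. Set aside the seats of $a,b,c$ and one seat of $d$. Pair the other seats with the inactive agents, and give each inactive agent a fixed ranking in which the object of her seat comes first.

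In a **test profile**, each active agent's ranking begins with $abc$, $acb$, $bac$ or $cab$. If $m\geq 4$, it continues with $d$ and then with the other objects in a fixed order. We refer to active agents by these four types.

In a Pareto-efficient matching, every nonempty group contains someone who holds her favorite among the objects held by the group. Otherwise there would be a trading cycle. The matching therefore arises when agents pick seats in some order. By induction along that order, at a test profile each inactive agent picks her first choice, and the active agents fill the seats that were set aside.

**Lemma 1.** *Let a rule be ex-post efficient, lower invariant, and treat equals equally. Let it also be weakly sd-strategyproof or upper invariant. Consider a test profile with at most $A$ $a$-first agents. Suppose that it has $C-1$ agents of type $cab$ if $m=3$, and $C$ such agents if $m\ge4$. Then each of the other $A+B+1$ active agents gets $c$ with probability*

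$$\mu=\frac1{A+B+1}\ \text{ if } m=3,\qquad \mu=\frac{C}{N(A+B+1)}\ \text{ if } m\ge4.$$

*Proof.* If $m\ge4$, every active agent gets $d$ with probability $1/N$ at every test profile. To see this, use induction on the number of active agents not of type $abc$. Each of them can become $abc$ by swaps within her top three, so she gets $1/N$ by lower invariance. The $abc$ agents share the rest of the seat equally.

Next, take a Pareto-efficient matching at a profile as in the statement. We make three claims.

- *No $cab$ agent holds $a$.* Otherwise, an agent of another type holds $c$, and the two gain by exchanging.
- *No $a$-first agent holds $b$.* If some $a$-first agent does not hold $a$, then a $bac$ agent holds $a$. In that case only $bac$ agents hold $b$, because all other types prefer $a$ to $b$.
- *No $cab$ agent holds $b$.* Otherwise, by the previous argument, all $a$-first agents hold $a$. Then a $bac$ agent holds $c$, and the two gain by exchanging.

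So each $cab$ agent gets $c$ with probability one if $m=3$, and $1-1/N$ if $m\ge4$. In both cases, $(A+B+1)\mu$ units of $c$ remain.

We finish by induction on the number of $abc$ agents plus twice the number of $acb$ agents. Changing $abc$ to $bac$, or $acb$ to $abc$, lowers this number and preserves the hypotheses. Thus each $abc$ agent gets $\mu$ by lower invariance, and each $acb$ agent gets $\mu$ by Observation 2. The $bac$ agents share the remainder equally, so they also get $\mu$. ∎

### 5.2 Four or more objects

**Proposition 1.** *Let $m\ge4$, and let a rule satisfy the hypotheses of Lemma 1. Consider a test profile with one agent of type $abc$, $A$ of type $acb$, $B$ of type $bac$ and $C$ of type $cab$. The $abc$ agent gets $c$, and each $acb$ agent gets $b$, with respective probabilities*

$$\frac{C}{N(A+B+1)}\qquad\text{and}\qquad\frac{B}{N(A+C+1)}.$$

*In particular, the rule is not sd-efficient.*

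*Proof.* If the $abc$ agent reports $bac$, only $A$ agents rank $a$ first, so Lemma 1 applies. By lower invariance, the change does not affect her probability of $c$. This gives the first formula.

Exchanging the names $b$ and $c$ maps the four types to one another. The mirror image of the argument, with an $acb$ agent reporting $cab$, gives the second formula. The two agents both gain by exchanging a small amount of $c$ for $b$. ∎

**Example 2.** Take four agents with rankings $abcd$, $acbd$, $bacd$ and $cabd$, and one seat per object. The first agent gets $c$ with probability $1/12$, and the second gets $b$ with probability $1/12$. Each would rather have the other's share. ∎

### 5.3 Three objects

With three objects, the profile of Proposition 1 has one agent too many. A longer chain of profiles takes its place.

**Proposition 2.** *Let $m=3$, and let a rule be sd-efficient, lower invariant, and treat equals equally.*

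1. *If some capacity is even, the rule is not weakly sd-strategyproof.*
2. *If some capacity is at least two, the rule is not upper invariant.*

The proof of the first part shows that an alternation like the one in Example 1 is forced, and that it ends on the wrong side when the capacity is even. When all capacities are odd, no obstacle remains.

**Proposition 3.** *Let $m=3$, with all capacities odd. The parity rule is well defined, anonymous, sd-efficient and ul-strategyproof.*

### 5.4 The classification

**Proposition 4.** *For any market, the following are equivalent.*

1. *Some sd-efficient rule treats equals equally and is lower invariant and weakly sd-strategyproof.*
2. *Some sd-efficient rule is anonymous and ul-strategyproof.*
3. *Either $m\le2$, or $m=3$ and all capacities are odd.*

*Proof.* Observation 1 shows that the second statement implies the first. Propositions 1 and 2 show that the first implies the third. The third implies the second by Proposition 3 if $m=3$. If $m\le2$, divide the overdemanded object, if there is one, equally among those who rank it first, and fill all remaining probability with the other object. This rule is anonymous, sd-efficient and sd-strategyproof. ∎

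**Corollary 1.** *With unit capacities and $n\ge4$, no sd-efficient rule treats equals equally and is both lower invariant and swap monotonic.*

Random serial dictatorship, which lets the agents pick in a uniformly random order, is sd-strategyproof. It is also sd-efficient when $n=3$ (Bogomolnaia and Moulin, 2001). Propositions 1 and 2 therefore give the boundary for the original theorem as well.

**Corollary 2.** *An sd-efficient and sd-strategyproof rule that treats equals equally exists if and only if $m\le2$ or $n=3$. The same holds if sd-strategyproofness is weakened to upper and lower invariance.*

**Remark 1.** All test profiles can be taken to be single-peaked on the axis $b,a,c,d,\ldots$, and the proofs use only swaps between test profiles. The impossibilities thus hold on the single-peaked domain.

**Remark 2.** With unit capacities, each of the four axioms in the first statement of Proposition 4 is needed for the impossibility. Random serial dictatorship fails only sd-efficiency, a fixed serial dictatorship fails only equal treatment, and PS fails only lower invariance. Demeulemeester and Pereyra (2022) give an sd-efficient, anonymous and lower invariant rule, which therefore fails only weak sd-strategyproofness.

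## 6 Concluding Remarks

The two ends of a ranking behave differently. Efficiency and equal treatment leave room for truthful reporting by agents who focus on their best objects. For agents who focus on their worst objects, they do so only in markets with at most two objects, or with three objects of odd capacity.

We have assumed strict preferences and as many seats as agents. When ties are allowed, it remains open whether sd-efficiency, anonymity and weak sd-strategyproofness are compatible without any invariance axiom (see Aziz, Luo and Rizkallah, 2017).

## 7 Appendix

### 7.1 Proof of Observation 1

Let the rule be lower invariant and swap monotonic. Take a misreport whose last $k$ positions agree with the true ranking, starting from $k=0$. Let $o$ be the next object from the bottom in the true ranking. Move $o$ down to its true position by swaps. The probabilities of the last $k$ objects do not change, and each swap either leaves the lottery unchanged or strictly lowers the probability of $o$.

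By lower invariance, the resulting report gives the truthful probabilities of the last $k+1$ objects. If some swap changed the lottery, the condition for ul-strategyproofness holds at $o$. Otherwise, repeat the argument with $k+1$.

Conversely, let the rule be ul-strategyproof, and consider a swap of $o$ and $o'$ with $z\ne z'$. The worst object on which the lotteries differ cannot be the same under both rankings, since each lottery would have to give it less than the other. So the lotteries agree below $o'$ and differ on both $o$ and $o'$. Then $z_{o'}<z'_{o'}$, as required.

Finally, if $z'\neq z$ sd-dominates $z$, then $z'$ gives less of the worst object on which they differ. This is excluded by ul-strategyproofness. ∎

### 7.2 Proof of Proposition 2

Name the objects so that $A$ is even in the first part, and $A\ge2$ in the second. Suppose that the rule has the property to be refuted. Then Lemma 1 and Observation 2 apply, with $\mu=1/(A+B+1)$.

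Call a test profile **critical** if it has $A+1$ $a$-first agents, $B$ agents of type $bac$, and $C-1$ of type $cab$. At a critical profile:

- **(F1)** $cab$ agents get only $c$, $bac$ agents do not get $a$, and $acb$ agents do not get $b$.
- **(F2)** Each $abc$ agent gets $c$ with probability $\mu$.

For (F1), take a Pareto-efficient matching. As in Lemma 1, no $cab$ agent holds $a$. If a $bac$ agent holds $a$, an agent of another type holds $b$, and both gain by exchanging. If an $acb$ or $cab$ agent holds $b$, then some $bac$ agent holds $c$, and again both gain. For (F2), let the agent report $bac$, and apply lower invariance and Lemma 1.

Fix $B-1$ agents of type $bac$ and $C-1$ of type $cab$, and let $V$ be the set of the other $A+2$ agents. For $X\subseteq V$, let $\pi(X)$ be the profile in which the agents of $X$ report $acb$ and those of $V\setminus X$ report $abc$. At $\pi(X)$, let $g(X)$ be the probability that an $abc$ agent gets $c$, and $h(X)$ the probability that an $acb$ agent gets $b$. By sd-efficiency,

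$$g(X)\,h(X)=0\qquad\text{whenever }\emptyset\ne X\ne V. \tag{2}$$

**Claim.** *If $|V\setminus X|\ge2$ and $g(X)=0$, then $|X|<A$, and $g(X\cup\{j\})>0$ for every $j\in V\setminus X$.*

Take $j\in V\setminus X$ and another agent $i\in V\setminus X$. Starting from $\pi(X)$, let $i$ report $bac$, and call the resulting critical profile $\rho$. By lower invariance and equal treatment, no $bac$ agent gets $c$ at $\rho$. By (F1), these agents use up all of $b$. By (F2), agent $j$ therefore gets the lottery

$$(1-\mu,\,0,\,\mu). \tag{3}$$

Now let $j$ report $acb$, and call this critical profile $\rho'$. By (F1) and Observation 2, her lottery is still (3). By equal treatment and (F2), all $A+1$ $a$-first agents get $c$ with probability $\mu$ at $\rho'$. The $bac$ agents share the remaining $B\mu$ units of $c$, so $i$ gets $\mu$. Lower invariance gives $g(X\cup\{j\})=\mu>0$.

Moreover, the $bac$ agents leave some of $b$ at $\rho'$, and by (F1) it must go to an $abc$ agent. So not all $a$-first agents at $\rho'$ are of type $acb$, that is, $|X|+1\le A$. This proves the Claim.

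Its mirror image reads: if $|X|\ge2$ and $h(X)=0$, then $|V\setminus X|<A$, and $h(X\setminus\{j\})>0$ for every $j\in X$.

**First part.** Take sets $X_2\subset X_3\subset\dots\subset X_A$ with $|X_k|=k$. Each of them, and each complement, has at least two elements. Since $|V\setminus X_2|=A$, the mirrored Claim gives $h(X_2)>0$. So $g(X_2)=0$ by (2).

Suppose that $g(X_k)=0$ for an even $k<A$. Then $k+2\le A$, because $A$ is even. The Claim gives $g(X_{k+1})>0$, so $h(X_{k+1})=0$. The mirrored Claim then forces $h(X_{k+2})>0$, so $g(X_{k+2})=0$. By induction, $g(X_A)=0$, which contradicts the Claim.

**Second part.** At a critical profile, only $a$-first agents get $a$. Each of them gets $A/(A+1)$, by induction on the number of $acb$ agents. Indeed, an $acb$ agent does so by upper invariance, and the $abc$ agents share the rest equally.

Since $1-\mu\ne A/(A+1)$, the lottery (3) cannot occur. Hence $g(X)>0$ whenever $|V\setminus X|\ge2$ and, by the mirror image, $h(X)>0$ whenever $|X|\ge2$. Any set with $|X|=2$ now violates (2). ∎

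### 7.3 Proof of Proposition 3

Anonymity is immediate. We will use the following bounds when $a$ leads and $y\ge1$:

$$0\le\psi_c\le\mu,\qquad 0\le\gamma_c\le\mu,\qquad \psi_c>0\ \Rightarrow\ \psi_c\le1-B/L. \tag{4}$$

In line (iv), either $x\le0$ or $r\le y$, so $p\ge x$ by (1), and $L=B+p-x\ge B$. In line (i), $L=M$. In line (iii), an odd $r$ is at most $A$, so $L\ge B+1$. The bounds follow in each case.

Also, the load of $b$ is below the joint load $M/(A+B)$ of $a$ and $b$. Hence

$$u_b(1-\mu)<B. \tag{5}$$

**Step 1: The rule is well defined.** This is clear when no object leads, so let $a$ lead. Call $c$ the **sink** if $y\ge1$ and either $x\le0$ or $r\le y$. The mirror image says when $b$ is the sink. By (1), either exactly one of them is the sink, or $x,y\ge1$, $r>y$ and $p>x$.

We show that, after exchanging names if necessary, $\psi_b=\gamma_b=0$. The amounts left of $b$ and $c$ are then

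$$\bar b=B-u_b(1-\psi_c),\qquad \bar c=y-p\gamma_c-u_b\psi_c,$$

and it suffices to check that

$$0\le\bar b\le p(1-\gamma_c),\qquad 0\le\bar c\le r. \tag{6}$$

The probabilities of $a$ then add up to $A$ automatically. By (4), the upper bound on $\bar b$ holds whenever $L(1-\mu)\ge B$.

*Suppose that $c$ is the sink.* If $x\le0$, then $\psi_b=\gamma_b=0$ by definition. If $x\ge1$, then $r\le y$ and $p>x$, so $\psi_b=0$ by the mirror of line (ii).

For $\gamma_b$, assume $r\ge1$, and let one $acb$ agent report $cab$. Object $a$ still leads. If $y\ge2$, the mirror of line (ii) gives $\gamma_b=0$. If $y=1$, then $r=1$ and $p=A+x$, and the switch leaves no $acb$ agent and exactly $C$ $c$-first agents. For $x=1$, the mirror of line (iii) gives zero, because $p=A+1$ is even. For $x\ge2$, the mirror of line (iv) gives $1-C/C=0$.

We now check (6) according to the line that defines $\psi_c$. Line (ii) does not occur.

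- *Line (i).* Here $\psi_c=\gamma_c=\mu$ and $\bar c=0$. We have $\bar b>0$ by (5), and $L(1-\mu)=A+B$.
- *Line (iii).* Here $\bar b=B\psi_c$ and $r\mu\le\bar c\le1$. If $p=0$, then $r=A+1$ is even, so $\bar b=0$. If $p\ge1$, then $\bar b\le B\mu\le1-\mu$. In this case $\gamma_c=\mu$, because $b$ leads after the switch.
- *Line (iv), with $1-B/L<\mu$.* The gap is at least $1/(LM)>\varepsilon$, so $\psi_c=1-B/L$. The inequality is equivalent to $r/A>L/B$. Hence, if $p\ge1$, object $a$ still leads after the switch. Line (iv) applies there too, because $c$ is the sink, so $\gamma_c=\psi_c$. Thus $\bar b=pB/L=p(1-\gamma_c)$ and $\bar c=r-A\in[0,r]$.
- *Line (iv), with $1-B/L\ge\mu$.* Here $L(1-\mu)\ge B$, so $p\ge1$ by (5). We have $\psi_c=\mu-\varepsilon$ and $\gamma_c\in\{\mu-\varepsilon,\mu\}$. The slack in (5) is at least $1/M>u_b\varepsilon$, so $\bar b>0$. Finally, $r\mu\le\bar c\le r\mu+n\varepsilon\le r$.

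*Suppose that there is no sink.* Then $\psi_b=\psi_c=0$, and $a$ still leads after either switch. By line (ii), $\gamma_c=0$ unless $x=1$. Likewise, $\gamma_b=0$ unless $y=1$. If $x=y=1$, then $p,r\ge2$, and $p+r=A+2$ is odd. One of $p,r$ is even, so line (iii) makes one of $\gamma_b,\gamma_c$ zero.

We may thus assume $\gamma_b=0$. Then $\bar b=x<p$ and $0<\bar c\le y<r$. If $\gamma_c>0$, then $x=1$, and (4) at the switched profile gives $\gamma_c\le(p-1)/L\le(p-1)/p$. So (6) holds.

The case analysis also gives a fact that we need in Step 4.

> **(∗)** If $c$ is the sink, an $abc$ agent gets $b$ with positive probability, except in line (iii) with $r$ even. In that exceptional case she gets $(1-\mu,0,\mu)$, and she gets the same lottery if she reports $acb$.

For the last assertion, note that after her change $r+1$ is odd. All $b$-first and $abc$ agents then get $c$ with probability $\mu$, which leaves $\bar c=(r+1)\mu$.

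**Step 2: Efficiency.** Name the objects as in Step 1, or as in Section 4 if none leads, and give $a,b,c$ the prices $3,2,1$. An $acb$ agent does not get $b$, a $b$-first agent does not get $a$, and a $c$-first agent gets only $c$. So whenever an agent gets an object with positive probability, every object that she prefers is more expensive.

A dominating lottery arises by moving probability to preferred objects, so it costs strictly more unless it is the same lottery. All assignments have the same total cost. Hence ours is sd-efficient.

By Observation 1, it remains to check lower invariance and swap monotonicity. In the next two steps, $a,b,c$ are arbitrary names, so both directions of each swap are covered.

**Step 3: Swapping the top two objects.** Let an agent report $abc$ at a profile $\pi$ and $bac$ at $\pi'$, with lotteries $z$ and $z'$. The numbers $u_o$ refer to $\pi$. We show that $z_c=z'_c$ and $z_b\le z'_b$. Both axioms follow, because equality implies $z=z'$.

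*Suppose that $c$ is underdemanded.* If $a$ leads at $\pi'$, it also leads at $\pi$. Then $z_c=z'_c$ by the definition of $\gamma_c$, and $z'_a=0$, which suffices. The case in which $b$ leads at $\pi$ is symmetric.

Otherwise, $z_c=z'_c=\mu$, where $\mu=(C-u_c)/M$ and $M=u_a+u_b$. At $\pi$, each $b$-first agent gets $b$ with probability at least $1-\mu$. At $\pi'$, the same is true of $a$-first agents and $a$. Therefore

$$z_b+z'_a\le B-u_b(1-\mu)+A-(u_a-1)(1-\mu)=1-\mu,$$

which gives $z_b\le z'_b$.

*Suppose that $c$ is not underdemanded.* An agent gets her last choice only if it is underdemanded, so $z_c=z'_c=0$. We need $z_b+z'_a\le1$, and may assume that both terms are positive.

By construction, an agent gets her second choice only in two situations: her first choice is overdemanded, or her last choice leads and her second choice is underdemanded. Suppose that $a$ is overdemanded at $\pi$. Since $u_a+u_b\le A+B$, at $\pi'$ neither is $b$ overdemanded nor is $a$ underdemanded. This contradicts $z'_a>0$. Symmetrically, $b$ is not overdemanded at $\pi'$. So $c$ leads at both profiles, and $z_b$ and $z'_a$ are values of $\psi$, with the roles of the objects permuted.

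Let $\alpha=A-u_a\geq 0$ and $\beta=B-u_b\ge1$, and let $k$ be the number of $cab$ agents. At $\pi$, the bounds (4) give

$$z_b\le\frac{\beta}{A+C+\beta}\qquad\text{and}\qquad z_b\le1-\frac{A}{A+k-\alpha}.$$

At $\pi'$, the roles of $x,y,r$ are played by $\beta-1$, $\alpha+1$ and $k$. Since $z'_a>0$, line (ii) does not apply, so $\beta=1$ or $k\le\alpha+1$. In either case, $z_b\le1/2$. Symmetrically, $z'_a\le1/2$.

**Step 4: Swapping the bottom two objects.** Let an agent report $abc$ at $\pi$ and $acb$ at $\pi'$, with lotteries $z$ and $z'$. Lower invariance is vacuous here. We show that $z'_c>z_c$ or $z'=z$. If $a$ does not lead, the rule ignores her second choice, so $z'=z$. Let $a$ lead, and let $p,r$ refer to $\pi$.

If $y\le0$, then $z_c=0$, and $b$ is the sink at $\pi'$. The mirror image of (∗) gives $z'_c>0$ or $z'=z$.

If $y\ge1$, then $z_c\le\mu$ by (4). At $\pi'$, the $c$-first agents take at most $u_c$ units of $c$, and each $b$-first or $abc$ agent takes at most $\mu$. At least $(r+1)\mu$ is left for the $r+1$ agents of type $acb$, so $z'_c\ge\mu$.

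Suppose that $z_c=z'_c=\mu$. Then every $b$-first agent and every $abc$ agent gets $c$ with probability exactly $\mu$ at $\pi'$. There are two cases.

- *$u_b\ge1$.* Then $\psi_c=\mu$ at $\pi'$, where there is at least one $acb$ agent. This happens only in line (iii) with $r+1$ odd. So $\pi$ is the exceptional case of (∗), and $z'=z$.
- *$u_b=0$.* Then $x\ge1$, and $a$ still leads after an $abc$ agent switches to $bac$. So $z_c=\mu$ requires either $r=0$, or $x=y=1$ with $r\ge3$ odd. If $r=0$, then $p\ge3$, and line (iv) gives $\gamma_c<\mu$ at $\pi'$. If $r\geq 3$ is odd, then $p=A+2-r$ is even, so $p\ge2$, and line (iii) gives $\gamma_c=0$ at $\pi'$. Either way, some $abc$ agent gets $c$ with probability less than $\mu$ at $\pi'$, a contradiction.

The parity rule is thus lower invariant and swap monotonic, and hence ul-strategyproof. ∎
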